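\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hspace{.1in}{\bf QED}\medskip}

\begin{document}
\title{Self-interacting diffusions:\\ A short proof of the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\large\bf Abstract}\end{center}
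Suppose that the occupation measure $\mu_t$ of a self-interacting diffusion on a compact manifold converges to a deterministic measure $\mu^*$. Bena\"{\i}m and Raimond showed that, under a coercivity condition, its rescaled fluctuations converge to a stationary Ornstein-Uhlenbeck process. We give a short proof of their theorem. We solve a single Poisson equation, the one attached to $\mu^*$, and find that the fluctuations satisfy an equation which is exactly linear. The convergence of $\mu_t$ says that the coefficient of this equation can be averaged, and Gronwall's lemma does the rest.

\section{Introduction}

\subsection*{Self-interacting diffusions}

Let $M$ be a smooth compact connected Riemannian manifold without boundary. Let $V:M\times M\to\RR$ be continuous and $C^2$ in its first variable, with derivatives continuous on $M\times M$.\footnote{The first variable is the one differentiated in the drift. In \cite{br4} the condition is printed with the variables exchanged, and $V\mu$ is taken to be smooth for every finite measure $\mu$. For continuous $V$, the latter property implies our condition, by the closed graph theorem and Ascoli's theorem.} Put $V_x=V(x,\cdot)$, and $Vm(x)=\int V_x\,dm$ for a finite signed measure $m$. Choose finitely many smooth vector fields $e_\alpha$ whose squares add up to the Laplacian $\Delta_M$, and independent Brownian motions $B^\alpha$ in a filtration $(\cF_t)$. We consider the process
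\begin{equation}\label{sde}
dX_t=\sum_\alpha e_\alpha(X_t)\circ dB^\alpha_t-\frac12\nabla(V\mu_t)(X_t)\,dt,
\qquad \mu_t=\frac1t\int_0^t\delta_{X_s}\,ds .
\end{equation}
Such processes are constructed by Bena\"{\i}m, Ledoux and Raimond (2002) (\cite{blr}). The fluctuations of $\mu_t$ around its limit were determined by Bena\"{\i}m and Raimond (2011) (\cite{br4}), and their theorem is the subject of this note.\footnote{Statement numbers and comparisons refer to the arXiv version of \cite{br4}. There the factor $\frac12$ of (\ref{sde}) is missing from the drift, although the map $\Pi$ and the Dirichlet form used there require it. We follow the normalization of \cite{br2}. For the drift $-\nabla(V\mu_t)$, replace $V$ by $2V$ throughout.}

\subsection*{Notation and Background}

\paragraph{Standing Notation}
We write $\lambda$ for the Riemannian probability, $\|f\|$ for the supremum norm on $C(M)$, and $\cM(M)$ for the dual space of signed measures, with $mf=\int f\,dm$. The inner product and norm of $L^2(\mu)$ are $\la\cdot,\cdot\ra_\mu$ and $\|\cdot\|_\mu$. Without a subscript, $\la\cdot,\cdot\ra$ applied to vector fields is the Riemannian metric. Computing $\Delta_M(fh)$ shows that $\la\nabla f,\nabla h\ra=\sum_\alpha e_\alpha f\,e_\alpha h$. Spaces of continuous paths carry the topology of locally uniform convergence. The letter $c$ stands for deterministic constants whose value may vary.

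\medskip
Let $\Pi(\mu)$ be the probability proportional to $e^{-V\mu}\lambda$. For smooth symmetric $V$, every limit point of $\mu_t$ is almost surely a fixed point of $\Pi$. If moreover $V$ is a Mercer kernel, then $\Pi$ has only one fixed point and $\mu_t$ converges to it (\cite{br2}). We use neither result, and $V$ need not be symmetric. As in \cite{br4}, we fix $\mu^*=\Pi(\mu^*)$ and assume:

\begin{hypothesis}\label{hyp1}
With probability one, $\mu_t\to\mu^*$ weakly.
\end{hypothesis}

The quantity to be studied is $\Delta_t=e^{t/2}(\mu_{e^t}-\mu^*)$.

The proof in \cite{br4} solves the Poisson equation of the moving potential $V\mu_t$. It therefore needs estimates on the solution that are uniform in $\mu_t$, on its time derivative, and on its continuity in $\mu_t$. It then expands $\Pi$ and controls the quadratic remainder by an almost sure bootstrap. Finally it proves tightness of the fluctuations and identifies the invariant law along subsequences. Poisson equations depending on a parameter are also the tool of the finite dimensional central limit theorems for stochastic approximation (\cite{fort}, \cite{borkar}), and of the almost sure rates of Holbach and Raimond (\cite{hr}).

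Here we only solve the Poisson equation of the limiting potential $V\mu^*$. The drift of $X$ is linear in $\mu_t$, so the term created by this choice is linear in $\mu_t-\mu^*$. We keep it as a coefficient instead of estimating it as an error, and obtain the identity
$$Y_t=\eta_t-\int_0^te^{-(t-s)/2}H(X_{e^s})Y_s\,ds .$$
In it, $Y_t$ collects the integrals of the test functions against $\Delta_t$, the noise $\eta_t$ is a rescaled martingale up to $O(e^{-t/2})$, and each $H(z)$ is a linear operator. Hypothesis \ref{hyp1} allows us to replace $H(X_{e^s})$ by its $\mu^*$-average. There is no nonlinear remainder, and the limit appears directly as a stationary linear functional of the limiting noise.

The individual tools are classical. Martingales built from a Poisson equation go back at least to Bhattacharya (\cite{bha}), and Kolmogorov's criterion is applied to the noise as in \cite{br4}. Lemma \ref{lem:av}(i) is the averaging argument of Bogoliubov (\cite{bm}). Writing the error of a recursive scheme as a linear functional of the cumulated noise is a device of Walk (\cite{walk}). Linear schemes in a Banach space whose coefficients converge only in Ces\`aro mean were studied by Walk and Zsid\'o (\cite{wz}). Our contribution is the reduction of (\ref{sde}) to this linear situation.

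\subsection*{Organisation of the paper}
Section \ref{sec:OU} describes the limit process, Section \ref{sec:clt} states the theorem, and Section \ref{sec:proof} proves it. No result of \cite{br4} is used. Apart from It\^o calculus and elementary facts, we rely only on the three textbook results stated in the appendix.

\section{The Ornstein-Uhlenbeck process $Z$}\label{sec:OU}

Fix $g=(g_1,\dots,g_n)\in C(M)^n$, where $n\ge0$. On the disjoint union $\tilde M=\{1,\dots,n\}\cup M$, define test functions $\phi_i=g_i$ and $\phi_x=V_x$. For $k=0,1,2$, let $E_k=\RR^n\times C^k(M)$, viewed as a space of functions on $\tilde M$. The norm $\|v\|_k$ is the largest of the supremum norms of $v$ and of those derivatives $e_\alpha v$, $e_\alpha e_\beta v$ on $M$ which have order at most $k$. These are separable Banach spaces. By Ascoli's theorem, the unit ball of $E_2$ is relatively compact in $E_1$.

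Define $J:\cM(M)\to E_2$ by
$$Jm(\xi)=m\phi_\xi,\qquad\hbox{that is,}\qquad Jm=(mg_1,\dots,mg_n,Vm).$$
The $g_i$, the $V_x$, and the first two derivatives of $V_x$ in $x$ range over a compact subset of $C(M)$. Hence $J$ is bounded, and it maps weak* convergent sequences to sequences converging in $E_2$.

\subsection{The operator $G$}
Write $\Cov(f,h)=\mu^*(fh)-\mu^*f\,\mu^*h$, and for $h\in C(M)$ set
$$G_{\mu^*}h(x)=\tfrac12h(x)+\Cov(V_x,h).$$
The second assumption of \cite{br4} is the following.

\begin{hypothesis}\label{hyp2}
For some $\kappa>0$ and some probability $\widehat\lambda$, whose density with respect to $\lambda$ is bounded above and away from zero,
$$\la G_{\mu^*}h,h\ra_{\widehat\lambda}\ge\kappa\|h\|^2_{\widehat\lambda}\qquad\hbox{for all }h\in C(M).$$
\end{hypothesis}

We may take $\kappa<1/2$. For $v\in E_0$ with restriction $h$ to $M$, put
$$Hv(\xi)=\Cov(\phi_\xi,h),\qquad G=\tfrac12I+H .$$
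The operator $G$ is called $G^g_{\mu^*}$ in \cite{br4}. Since $Hv=J((h-\mu^*h)\mu^*)$, we have
\begin{equation}\label{smooth}
\|Hv\|_2\le c\|h\|_{\widehat\lambda}\le c\|v\|_0 .
\end{equation}
Hypothesis \ref{hyp2} enters only through the next lemma, a variant of Lemma 2.2 of \cite{br4}.

\begin{lemma}\label{lem:decay}
For $k=0,1,2$ and $t\ge0$, $\|e^{-tG}v\|_k\le ce^{-\kappa t}\|v\|_k$.
\end{lemma}
\prf The restriction $h_t$ of $v_t=e^{-tG}v$ to $M$ solves $\dot h_t=-G_{\mu^*}h_t$. Differentiating $\|h_t\|^2_{\widehat\lambda}$ gives $\|h_t\|_{\widehat\lambda}\le e^{-\kappa t}\|v\|_0$. Insert this bound and (\ref{smooth}) in
\begin{equation}\label{duh}
v_t=e^{-t/2}v-\int_0^te^{-(t-s)/2}Hv_s\,ds ,
\end{equation}
and use $\kappa<1/2$. \qed

\subsection{The operator $\Q$ and the covariance $C$}
The operator $Au=\frac12\Delta_Mu-\frac12\la\nabla V\mu^*,\nabla u\ra$ is symmetric in $L^2(\mu^*)$, because $\mu^*=\Pi(\mu^*)$. By Theorem \ref{th:ell}, there is a bounded linear map $\Q:C(M)\to C^1(M)$ such that $\mu^*\Q f=0$ and such that, for smooth $f$, the function $\Q f$ is $C^2$ and
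$$-A\Q f=f-\mu^*f .$$
Integration by parts, followed by density of smooth functions, yields
\begin{equation}\label{ibp}
\tfrac12\,\mu^*\la\nabla h,\nabla\Q f\ra=\Cov(f,h)\qquad\hbox{for }h\in C^1(M),\ f\in C(M).
\end{equation}
We set
$$\widehat C(f,f')=\mu^*\la\nabla\Q f,\nabla\Q f'\ra=2\mu^*(f\,\Q f'),\qquad C(\xi,\xi')=\widehat C(\phi_\xi,\phi_{\xi'}).$$
The kernel $C$ is called $C^g_{\mu^*}$ in \cite{br4}.

\subsection{The process $Z$}
By a Brownian motion of covariance $C$ we mean a continuous centered Gaussian process $W$ in $E_0$ with $\E[W_s(\xi)W_t(\xi')]=(s\wedge t)C(\xi,\xi')$. An \emph{Ornstein-Uhlenbeck process of covariance $C$ and drift $-G$} is a solution of
\begin{equation}\label{OU}
Z_t=Z_0-\int_0^tGZ_s\,ds+W_t,\qquad Z_0\hbox{ independent of }W .
\end{equation}
We build the stationary solution from a continuous centered Gaussian process $(\eta^\infty_t)_{t\in\RR}$ in $E_1$ such that
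\begin{equation}\label{etainf}
\E[\eta^\infty_s(\xi)\eta^\infty_t(\xi')]=e^{-|t-s|/2}C(\xi,\xi'),\qquad \sup_t\E\|\eta^\infty_t\|_1<\infty .
\end{equation}
Such a process is produced by Lemma \ref{lem:noise}, whose proof does not use the next proposition.

\begin{proposition}\label{prop:OU}
The process
\begin{equation}\label{Z}
Z_t=\eta^\infty_t-\int_{-\infty}^te^{-(t-s)G}H\eta^\infty_s\,ds
\end{equation}
is stationary, centered and Gaussian, and it solves (\ref{OU}) for $t\ge0$. Every solution of (\ref{OU}) converges in law to $Z_0$ as $t\to\infty$, so the stationary solution is unique in law. For $\ell\in E_0^*$,
\begin{equation}\label{var}
\E[\ell(Z_0)^2]=\int_0^\infty\widehat C(f_t,f_t)\,dt,\qquad f_t(y)=\ell(e^{-tG}J\delta_y).
\end{equation}
\end{proposition}
\prf The integral in (\ref{Z}) converges almost surely by Lemma \ref{lem:decay}. Thus $Z$ is stationary, centered and Gaussian, as $\eta^\infty$ is. The derivative of $Z-\eta^\infty$ is $-G(Z-\eta^\infty)-H\eta^\infty=-GZ+\frac12\eta^\infty$. So the equation in (\ref{OU}) holds with
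$$W_t=\eta^\infty_t-\eta^\infty_0+\frac12\int_0^t\eta^\infty_s\,ds .$$
The time factor in (\ref{etainf}) is the covariance of the real stationary Ornstein-Uhlenbeck process with drift $-\frac12$ and unit noise. As in the real case, $W$ therefore has covariance $(s\wedge t)C$ and is uncorrelated with $(\eta^\infty_s)_{s\le0}$. Hence it is independent of $Z_0$.

Any solution $Z'$ of (\ref{OU}), driven by $W'$, equals $e^{-tG}Z'_0+\int_0^te^{-(t-s)G}dW'_s$, where the integral is defined by parts. The first term tends to $0$, and the law of the second is the same for all solutions. Taking $Z'=Z$ shows that the second term converges in law to $Z_0$. Its image under $\ell$ is centered Gaussian with variance $\int_0^t\widehat C(f_s,f_s)ds$, which gives (\ref{var}). \qed

\section{A central limit theorem for $\mu_t$}\label{sec:clt}

Let
$$Y_t=J\Delta_t=(\Delta_tg_1,\dots,\Delta_tg_n,V\Delta_t).$$
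The following statement is Theorem 3.2 of \cite{br4}, and the case $n=0$ is Theorem 3.1 of that paper.

\begin{theorem}\label{main}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}. As $T\to\infty$, the process $(Y_{T+t})_{t\ge0}$ converges in law in $C(\RR_+,\RR^n\times C(M))$ to the stationary Ornstein-Uhlenbeck process of covariance $C$ and drift $-G$.
\end{theorem}

\begin{corollary}\label{cor}
Under the same hypotheses, $\sqrt t\,(\mu_tg_i-\mu^*g_i)_{i\le n}$ converges in law to a centered Gaussian vector with covariance $\int_0^\infty\widehat C(g_{i,t},g_{j,t})\,dt$, where
$$g_{i,t}(y)=e^{-t/2}g_i(y)-\int_0^te^{-(t-s)/2}\,\Cov\big(g_i,e^{-sG_{\mu^*}}V(\cdot,y)\big)\,ds .$$
\end{corollary}
\prf Combine Theorem \ref{main}, (\ref{var}), and (\ref{duh}) with $v=J\delta_y$. \qed

\begin{remark}\label{rem}
{\rm The proof gives slightly more. The convergence holds with $C^1(M)$ in place of $C(M)$. Also, if the event $\Omega^*=\{\mu_t\to\mu^*\}$ merely has positive probability, the theorem holds under $\Pb(\cdot\mid\Omega^*)$; see Section \ref{sec:cond}.}
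\end{remark}

\subsection{Example}
This example is taken from \cite{br4}. Let $V$ be symmetric and $\mu^*=\lambda$. Take one test function $g$ with $\lambda g=0$ and $V(g\lambda)=\theta g$. Then $\Cov(g,G_\lambda h)=(\frac12+\theta)\Cov(g,h)$, so the function $g_t$ of Corollary \ref{cor} is $e^{-(1/2+\theta)t}g$. The limiting variance is $2\lambda(g\Q g)/(1+2\theta)$, which decreases as the repulsion $\theta$ grows.

\section{Proof of the main result}\label{sec:proof}

We write $\nu_t=\mu_t-\mu^*$.

\subsection{A linear equation for $Y$}
For $z\in M$ and $h\in C^1(M)$, let $k(z,h)$ be the signed measure defined by
$$k(z,h)f=\tfrac12\la\nabla h,\nabla\Q f\ra(z),\qquad f\in C(M).$$
It is linear in $h$, is weak* continuous in $(z,h)$, and has total variation at most $c\|\nabla h\|$. For $v\in E_1$, put $H(z)v=Jk(z,v|_M)$. By the properties of $J$, the map $(z,v)\mapsto H(z)v$ is continuous from $M\times E_1$ to $E_2$. These properties and (\ref{ibp}) also give
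\begin{equation}\label{H}
\|H(z)v\|_2\le c\|v\|_1,\qquad\int_MH(z)v\,\mu^*(dz)=Hv .
\end{equation}
Define random measures $w_t$ and $N_t$, and a continuous process $\eta$ in $E_1$, by
$$w_t=t\nu_t+\int_1^tk(X_s,V\nu_s)\,ds\quad(t\ge1),\qquad N_t=e^{-t/2}w_{e^t}\quad(t\ge0),\qquad\eta_t=JN_t ,$$
with $N_t=N_0$ for $t<0$. Apply $J$ to the definition of $w_{e^t}$ and pass to logarithmic time in the integral. With $H_s=H(X_{e^s})$, we get
\begin{equation}\label{lin}
Y_t=\eta_t-\int_0^te^{-(t-s)/2}H_sY_s\,ds,\qquad t\ge0 .
\end{equation}
This identity is useful because $w$ is a martingale up to a bounded term.

\begin{lemma}\label{lem:ito}
For $f\in C(M)$ and $t\ge1$, let $m^f_t=\sum_\alpha\int_1^te_\alpha(\Q f)(X_s)\,dB_s^\alpha$. Then
$$w_tf=m^f_t+\nu_1f+\Q f(X_1)-\Q f(X_t).$$
In particular, $|w_tf-m_t^f|\le c\|f\|$.
\end{lemma}
\prf At time $s$ the generator of (\ref{sde}) is $A-\frac12\la\nabla V\nu_s,\nabla\,\cdot\,\ra$. For smooth $f$, It\^o's formula thus reads
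$$\Q f(X_t)-\Q f(X_1)=m^f_t-\int_1^t\big(f(X_s)-\mu^*f+k(X_s,V\nu_s)f\big)\,ds ,$$
and the last integral is $w_tf-\nu_1f$. Every term is continuous from $C(M)$ to $L^2(\Pb)$, so the identity extends to all $f$. \qed

\subsection{Convergence in law of $\eta$}

\begin{lemma}\label{lem:noise}
We have $\sup_t\E\|\eta_t\|_1<\infty$. As $T\to\infty$, $\eta_{T+\cdot}$ converges in law in $C(\RR,E_1)$ to a centered Gaussian process $\eta^\infty$ satisfying (\ref{etainf}).
\end{lemma}
\prf \emph{Tightness.} Fix $p>2(1+\dim M)$. For $1\le s\le t$,
$$\|w_tf-w_sf\|_{L^p(\Pb)}\le c\|f\|\sqrt{t-s}.$$
When $t-s\le1$, this holds because $t\mapsto w_tf$ is $c\|f\|$-Lipschitz. When $t-s>1$, it follows from Lemma \ref{lem:ito} and the Burkholder-Davis-Gundy inequality. Since $|w_1f|\le2\|f\|$, and since for $0\le s\le t$
$$N_t-N_s=e^{-t/2}(w_{e^t}-w_{e^s})-(1-e^{-(t-s)/2})N_s ,$$
we obtain, for all real $s$ and $t$,
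$$\|N_tf\|_{L^p(\Pb)}\le c\|f\|,\qquad\|N_tf-N_sf\|_{L^p(\Pb)}\le c\|f\|\sqrt{|t-s|}.$$
Now $\eta_t(\xi)=N_t\phi_\xi$ and $e_\alpha\eta_t(x)=N_tV_x^\alpha$, where $V^\alpha_x$ is the derivative of $x\mapsto V_x$ along $e_\alpha$. The maps $x\mapsto V_x$ and $x\mapsto V^\alpha_x$ are Lipschitz from $M$ to $C(M)$, and $N_t$ is linear. So Theorem \ref{th:kol} applies, on each $[-R,R]\times M$ and uniformly in $T$, to the finitely many fields $\eta_{T+t}(i)$, $\eta_{T+t}(x)$ and $e_\alpha\eta_{T+t}(x)$. It gives the bound on $\E\|\eta_t\|_1$, and the tightness of $(\eta_{T+\cdot})_{T\ge0}$ in $C(\RR,E_1)$.

\emph{Marginals.} Fix finitely many $t_j\in\RR$ and $f_j\in C(M)$. For large $T$, put $\tau_j=e^{T+t_j}$ and consider the martingale
$$L_r=\sum_j\tau_j^{-1/2}m^{f_j}_{r\wedge\tau_j},\qquad r\ge1 .$$
By Lemma \ref{lem:ito}, $\sum_jN_{T+t_j}f_j=L_\infty+O(e^{-T/2})$. The bracket
$$\la L\ra_\infty=\sum_{j,l}(\tau_j\tau_l)^{-1/2}\int_1^{\tau_j\wedge\tau_l}\la\nabla\Q f_j,\nabla\Q f_l\ra(X_r)\,dr$$
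is bounded by a constant independent of $T$. By Hypothesis \ref{hyp1}, it converges almost surely to
$$\sigma^2=\sum_{j,l}e^{-|t_j-t_l|/2}\,\widehat C(f_j,f_l).$$
The martingale $\cE_r=\exp(iL_r+\frac12\la L\ra_r)$ is bounded, so $\E[\cE_\infty]=1$. Hence $\E[e^{iL_\infty}]\to e^{-\sigma^2/2}$.

The $f_j$ may be arbitrary multiples of the $\phi_\xi$. So every limit point of $\eta_{T+\cdot}$ is centered Gaussian with the covariance (\ref{etainf}), and this determines its law. The moment bound passes to the limit by Fatou's lemma. \qed

\subsection{Averaging}
This subsection is deterministic: we fix a trajectory for which $\mu_t\to\mu^*$.

\begin{lemma}\label{lem:occ}
If $\psi:[0,R]\times M\to E_2$ is continuous, then
$$\lim_{T\to\infty}\ \sup_{t\le R}\Big\|\int_0^t\big(\psi(s,X_{e^{T+s}})-\mu^*\psi(s,\cdot)\big)\,ds\Big\|_2=0 .$$
\end{lemma}
\prf Partitions of unity show that $\psi$ is a uniform limit of finite sums of terms $a(s)f(z)v$, with $a\in C^1([0,R])$, $f\in C(M)$ and $v\in E_2$. It is enough to treat one such term. The function $\epsilon_t=\nu_{e^t}f$ tends to $0$, and $f(X_{e^t})-\mu^*f=\dot\epsilon_t+\epsilon_t$. The integral is therefore
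$$\Big(a(t)\epsilon_{T+t}-a(0)\epsilon_T+\int_0^t(a-\dot a)(s)\,\epsilon_{T+s}\,ds\Big)v ,$$
which tends to $0$ uniformly in $t\le R$. \qed

Let $U(t,s)$, $0\le s\le t$, be the propagator in $E_2$ of the linear equation $\dot z=-(\frac12I+H_t)z$. By (\ref{H}), its operator norm is at most $e^{c(t-s)}$. For a continuous path $u$ in $E_1$, let $\Psi_Tu$ be the solution $y$ of
$$y_t=u_t-\int_0^te^{-(t-s)/2}H_{T+s}\,y_s\,ds ,$$
and let $\Psi u$ be the solution of the same equation with $H$ in place of $H_{T+s}$. The equation says that $z=y-u$ satisfies $\dot z=-(\frac12I+H_{T+t})z-H_{T+t}u_t$ and $z_0=0$. Variation of constants gives
\begin{align}
(\Psi_Tu)_t&=u_t-\int_0^tU(T+t,T+s)H_{T+s}u_s\,ds,\label{PsiT}\\
(\Psi u)_t&=u_t-\int_0^te^{-(t-s)G}Hu_s\,ds .\label{Psi}
\end{align}

\begin{lemma}\label{lem:av}
\begin{description}
\item[(i)] For every $R$, $\sup_{t\le R}\|(\Psi_Tu-\Psi u)_t\|_2\to0$ as $T\to\infty$, uniformly for $u$ in any compact subset of $C([0,R],E_1)$.
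\item[(ii)] There are a deterministic $\gamma>0$ and a finite $\Lambda$, depending on the trajectory, such that $\|U(t,s)v\|_2\le\Lambda e^{-\gamma(t-s)}\|v\|_2$ for all $0\le s\le t$ and $v\in E_2$.
\end{description}
\end{lemma}
\prf (i) Fix $u$, and put $\bar y=\Psi u$ and $d_t=e^{t/2}(\Psi_Tu-\Psi u)_t$. Then
$$d_t=-\int_0^tH_{T+s}d_s\,ds-\int_0^te^{s/2}(H_{T+s}-H)\bar y_s\,ds .$$
The last integral tends to $0$ in $E_2$, uniformly on $[0,R]$, by (\ref{H}) and Lemma \ref{lem:occ} with $\psi(s,z)=e^{s/2}H(z)\bar y_s$. By Gronwall's lemma, so does $d_t$. By (\ref{PsiT}) and (\ref{Psi}), the linear maps $\Psi_T-\Psi$ from $C([0,R],E_1)$ to $C([0,R],E_2)$ are bounded uniformly in $T$. Their convergence is thus uniform on compact sets.

(ii) By Lemma \ref{lem:decay}, choose $R>0$ such that $e^{-RG}$ has norm at most $\frac14$ on $E_2$. The paths $u_t=e^{-t/2}v$ with $\|v\|_2\le1$ form a relatively compact subset of $C([0,R],E_1)$. For these paths, the defining equations show that
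$$(\Psi_Tu)_t=U(T+t,T)v,\qquad(\Psi u)_t=e^{-tG}v .$$
By (i), there is $T_0$ such that $U(T+R,T)$ has norm at most $\frac12$ for all $T\ge T_0$. Cut $[s,t]$ into intervals of length $R$ and a remainder. Use the bound $e^{cR}$ on the remainder and on the at most $1+T_0/R$ intervals that start before $T_0$. This proves (ii) with $\gamma=(\log2)/R$. \qed

\subsection{Convergence in law of $Y$}\label{sec:end}
We now prove Theorem \ref{main}. Fix $S>0$. It suffices to show that $Y_{T+\cdot}$ converges in law in $C([0,S],E_1)$ to the process $Z$ given by (\ref{Z}).

Equation (\ref{lin}) says that $Y=\Psi_0\eta$. For $T\ge R>0$, split the integral in (\ref{PsiT}) at time $T-R$:
$$Y_{T+t}=(\Psi_{T-R}\,\eta_{T-R+\cdot})_{R+t}-\rho^{T,R}_t,\qquad
\rho_t^{T,R}=\int_0^{T-R}U(T+t,s)H_s\eta_s\,ds .$$

Consider the first term, with $R$ fixed. The paths $\eta_{T-R+\cdot}$ are tight, so they lie in a fixed compact set outside an event of arbitrarily small probability. By Lemma \ref{lem:av}(i), replacing $\Psi_{T-R}$ by $\Psi$ causes an error which tends to $0$ in probability. The map $\Psi$ is deterministic and continuous. By Lemma \ref{lem:noise}, the first term therefore converges in law, as $T\to\infty$, to
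$$Z^R_t=\eta^\infty_t-\int_{-R}^te^{-(t-s)G}H\eta^\infty_s\,ds .$$
By Lemma \ref{lem:decay}, $Z^R\to Z$ almost surely in $C([0,S],E_1)$ as $R\to\infty$.

For the second term, Lemma \ref{lem:av}(ii) gives
$$\sup_{t\ge0}\|\rho^{T,R}_t\|_1\le c\Lambda\int_0^{T-R}e^{-\gamma(T-s)}\|\eta_s\|_1\,ds .$$
The integral has expectation at most $ce^{-\gamma R}$, by Lemma \ref{lem:noise}, and $\Lambda$ is almost surely finite. So $\rho^{T,R}\to0$ in probability as $R\to\infty$, uniformly in $T\ge R$.

Theorem \ref{th:approx} now shows that $Y_{T+\cdot}$ converges in law to $Z$. By Proposition \ref{prop:OU}, $Z$ is the required stationary Ornstein-Uhlenbeck process. \qed

\subsection{Proof of Remark \ref{rem}}\label{sec:cond}
Convergence in $E_1$ has just been proved. Suppose now only that $\Pb(\Omega^*)>0$. The moment bounds did not use Hypothesis \ref{hyp1}, and they persist under $\Pb(\cdot\mid\Omega^*)$. Lemmas \ref{lem:occ} and \ref{lem:av} hold on $\Omega^*$. Only the marginals in Lemma \ref{lem:noise} need attention.

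The martingales $\cE$ are bounded uniformly in $T$, and for fixed $r$ we have $\cE_r\to1$ as $T\to\infty$. Hence $\E[\cE_\infty\mathbf 1_\Gamma]=\E[\cE_r\mathbf 1_\Gamma]\to\Pb(\Gamma)$ for $\Gamma\in\cF_r$. By approximation in $L^1$, $\E[\cE_\infty\mathbf 1_{\Omega^*}]\to\Pb(\Omega^*)$. Since $\la L\ra_\infty\to\sigma^2$ on $\Omega^*$, we get $\E[e^{iL_\infty}\mid\Omega^*]\to e^{-\sigma^2/2}$. Section \ref{sec:end} then applies unchanged. \qed

\section{Appendix: Standard results}

The first result is the Fredholm alternative together with elliptic regularity (\cite{gt}, Chapters 6 to 9). We use it for the single function $F=V\mu^*$, and take $\Q f=-A^{-1}(f-\mu^*f)$.

\begin{theorem}\label{th:ell}
Let $F\in C^2(M)$, let $\mu$ be the probability proportional to $e^{-F}\lambda$, and let $A=\frac12\Delta_M-\frac12\la\nabla F,\nabla\,\cdot\,\ra$. Let $1+\dim M\le p<\infty$. Then $A$ is an isomorphism from $\{u\in W^{2,p}(M):\mu u=0\}$ onto $\{f\in L^p(\lambda):\mu f=0\}$. The space $W^{2,p}(M)$ embeds continuously in $C^1(M)$, and $u\in W^{2,p}(M)$ is $C^2$ whenever $Au$ is smooth.
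\end{theorem}

The second is Kolmogorov's criterion (\cite{kunita}, Section 1.4, applied in finitely many charts).

\begin{theorem}\label{th:kol}
Let $p>2(1+\dim M)$, and let $d$ be the Riemannian distance. Let $(F_T)$ be a family of continuous real random fields on $[-R,R]\times M$ such that, with $c$ independent of $T$,
$$\|F_T(t,x)\|_{L^p(\Pb)}\le c,\qquad\|F_T(t,x)-F_T(s,y)\|_{L^p(\Pb)}\le c\big(|t-s|+d(x,y)\big)^{1/2}.$$
Then $(F_T)$ is tight in $C([-R,R]\times M)$, and $\sup_T\E[\sup_{t,x}|F_T(t,x)|]<\infty$.
\end{theorem}

The third is Theorem 3.2 of \cite{bil}.

\begin{theorem}\label{th:approx}
Let $\zeta_T$, $\zeta_{T,R}$, $\zeta^R$ and $\zeta$ be random elements of a separable Banach space. Suppose that $\zeta_{T,R}\to\zeta^R$ in law as $T\to\infty$, and that $\zeta^R\to\zeta$ in law as $R\to\infty$. Suppose also that, for every $\epsilon>0$,
$$\lim_{R\to\infty}\limsup_{T\to\infty}\Pb(\|\zeta_T-\zeta_{T,R}\|>\epsilon)=0 .$$
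Then $\zeta_T\to\zeta$ in law.
\end{theorem}

\end{document}
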